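# Sharp centerpoint theorems for K-depth and Tukey depth of convex measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molchanov and Nagy proved that the worst-case maximal depth generated by the translates of a convex body $K$ is $1/h$, where $h$ is the Helly number of these translates. We strengthen this to an identity for each individual measure. The smallest maximal depth over linear images of $K$ equals the smallest maximal Tukey depth of an $(h-1)$-dimensional marginal. We then show that the exact constant for log-concave measures is $(1-1/h)^{h-1}>1/e$. The same constant holds for all $s$-concave measures with $s\ge-1$, and this range is optimal when $h\ge3$. For every finite $s<-1$ we prove a dimension-free bound, of order $1/\log|s|$ as $s\to-\infty$, which is optimal up to a factor $(\log\log|s|)^2$. For Tukey depth, these results answer two problems of Nagy, Schütt and Werner.

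## 1. Introduction

Let $K\subset\mathbb R^d$ be a convex body and $\mu$ a Borel probability measure. The *$K$-depth* of [MN] and its maximal value are
$$
\mathsf d_K(y;\mu)=1-\sup\{\mu(K+x):y\notin K+x\},\qquad \alpha_K^*(\mu)=\sup_y\mathsf d_K(y;\mu).
$$
The translative Helly number $h=h_T(K)$ is the least integer such that every finite family of translates of $K$ with empty intersection contains at most $h$ members with empty intersection. It is affine invariant, and $2\le h\le d+1$.

The Tukey depth $\operatorname{HD}(y;\mu)$ is the infimum of $\mu(H)$ over closed halfspaces $H\ni y$. Its maximisers are the Tukey medians. Put
$$
\Pi(\mu)=\max_y\operatorname{HD}(y;\mu),\qquad \kappa_k=\Big(\frac{k}{k+1}\Big)^k .
$$
The sequence $\kappa_k$ decreases strictly to $1/e$.

A probability measure is *$s$-concave* if
$$
\mu((1-\lambda)A+\lambda B)\ge\big((1-\lambda)\mu(A)^s+\lambda\mu(B)^s\big)^{1/s}
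$$
for all $\lambda\in(0,1)$ and all compact $A,B$ of positive measure. The right side means the geometric mean for $s=0$ and the minimum for $s=-\infty$. These classes grow as $s$ decreases. Uniform measures on convex bodies are $1/d$-concave, and log-concave measures are $0$-concave. A Student law with $\gamma$ degrees of freedom, conditioned on any convex set of positive measure, is $(-1/\gamma)$-concave.

### Previously known results

The centerpoint theorem of Molchanov and Nagy [MN, Theorem 2.7] states that
$$
\inf_\mu\alpha_K^*(\mu)=1/h. \tag{1}
$$
It is the analogue of Rado's bound $\Pi(\mu)\ge1/(d+1)$ [Ra].

For $s>-1$, the barycenter of an $s$-concave measure has Tukey depth at least
$$
(1+s)^{-1/s}, \tag{2}
$$
read as $1/e$ at $s=0$. This is due to Grünbaum [Gr] for convex bodies, and to Caplin and Nalebuff [CN] and Bobkov [Bob] for measures. See [BOS, FL+] for recent extensions and equality cases. Since $\mathsf d_K\ge\operatorname{HD}$, the bound (2) also applies to $\alpha_K^*$.

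The bound (2) tends to $0$ as $s\downarrow-1$, and no positive bound at the barycenter holds for $s\le-1$ [FL+]. Nagy, Schütt and Werner asked whether (2) is sharp as a bound for $\Pi$, and whether $\Pi$ has a nontrivial lower bound for $s\le-1$ [NSW, Problems 1 and 2]. To my knowledge both questions were open, and (1) and (2) were the best available bounds.

### New results

The number $1/h$ cannot be raised for all measures at once. Our first theorem replaces it by the exact quantity for each measure. Let
$$
\Pi_k(\mu)=\inf\{\Pi(P\mu):\ P:\mathbb R^d\to\mathbb R^k\text{ linear}\},
$$
where $P\mu$ is the image measure.

**Theorem 1.** *For every convex body $K\subset\mathbb R^d$ and every probability measure $\mu$, some point has $K$-depth at least $\Pi_{h-1}(\mu)$. Moreover,*
$$
\inf_{A\in GL_d}\alpha^*_{AK}(\mu)=\Pi_{h-1}(\mu).
$$

By Rado's theorem, $\Pi_{h-1}(\mu)\ge 1/h$. Also $\alpha_{AK}^*(\mu)=\alpha_K^*(A^{-1}\mu)$. Theorem 1 therefore reduces the $K$-centerpoint problem for any linearly invariant class of measures to a Tukey problem in dimension $h-1$. The class of all measures gives (1). The class of $n$-point empirical measures gives the constant $\lceil n/h\rceil/n$ of [MN, Corollary 2.8].

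The second theorem treats this Tukey problem for $s$-concave measures. Let $\pi_k(s)$ be the infimum of $\Pi(\mu)$ over $s$-concave probability measures on $\mathbb R^k$.

**Theorem 2.**

*(a) Every $(-1)$-concave probability measure on $\mathbb R^k$ satisfies $\Pi(\mu)\ge\kappa_k$. Equality holds if and only if there are a point $y$ and a simplex $\Delta$, of volume $1$ and with centroid $0$, such that $\mu(y+C)=|\Delta\cap C|$ for every Borel cone $C$. In particular, $\pi_k(s)=\kappa_k$ for $-1\le s\le1/k$.*

*(b) If $k\ge2$ and $-\infty<s<-1$, then $\frac1{k+1}<\pi_k(s)<\kappa_k$.*

*(c) There is an absolute constant $C_0$ such that, for $k\ge1$, $-\infty<s\le-1$ and $S=\log(e|s|)$,*
$$
\frac1{1400\,S}\le\pi_k(s)\le\frac1{k+1}+C_0\frac{\log^2(1+S)}{S}.
$$
*In particular, $\pi_k(-\infty)=1/(k+1)$.*

Part (a) shows that (2) is not sharp for $\Pi$ on $\mathbb R^k$ for any $-1<s<1/k$, and it gives the sharp constant. Parts (a)–(c) answer the second problem of [NSW] affirmatively for every finite $s\le -1$ and negatively for $s=-\infty$.

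**Theorem 3.** *For every convex body $K\subset\mathbb R^d$ and $-\infty\le s\le1/d$, the infimum of $\alpha_K^*(\mu)$ over $s$-concave probability measures on $\mathbb R^d$ equals $\pi_{h-1}(s)$. Thus*
$$
\inf_{\mu\ s\text{-concave}}\alpha_K^*(\mu)=\Big(1-\frac1h\Big)^{h-1}\qquad(-1\le s\le1/d).
$$
*If $h\ge3$, this formula fails for every $s<-1$, and the infimum equals $1/h$ only for $s=-\infty$.*

For example, let $K$ be a ball and $s=-1$. The guarantee rises from $1/(d+1)$ to $\kappa_d>1/e$. If $K$ is a product of planar discs, then $h=3$. The guarantee for log-concave measures then rises from $1/e$ to the sharp value $4/9$, whatever the dimension.

For $h\ge3$ and $-\infty<s<-1$ we do not determine the exact constant. Theorem 2(c) determines it up to a factor $O(\log^2(1+S))$, uniformly in $K$ and $d$.

## 2. Tools

If closed halfspaces $H_1,\dots,H_m$ cover the space, then
$$
\Pi(\mu)\le\max_i\mu(H_i). \tag{3}
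$$
The value $\Pi(\mu)$ is unchanged if it is computed within an affine subspace carrying $\mu$. We also use four published results.

**Borell [Bor].** Affine images of $s$-concave measures are $s$-concave. An $s$-concave measure has a density on the affine hull of its support. For $\gamma>0$, a full-dimensional probability measure on $\mathbb R^k$ is $(-1/\gamma)$-concave if and only if it has a density $V^{-(k+\gamma)}$ with $V:\mathbb R^k\to(0,\infty]$ convex.

**Prékopa [Pr].** Marginals of log-concave functions are log-concave.

**Ball–Bobkov** ([Ba, Bob]; see [CFPP, Theorem 3.1]). Let $p>0$ and $f=W^{-(p+1)}$, where $W:\mathbb R^n\to(0,\infty]$ is convex and $f(0)>0$. Then
$$
x\longmapsto\Big(\int_0^\infty f(rx)r^{p-1}\,dr\Big)^{-1/p}\in[0,\infty]
$$
is convex and positively homogeneous. In particular, this applies to log-concave $f$ with $f(0)>0$.

**Grünbaum [Gr].** If $B\subset\mathbb R^k$ is a convex body with centroid $c$ and $u\neq0$, then
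$$
|B\cap\{x:\langle u,x-c\rangle\ge0\}|\ge\kappa_k|B|.
$$
Equality holds exactly when $B$ is the convex hull of a point and a facet on which $\langle u,\cdot\rangle$ attains its minimum over $B$.

## 3. Proofs of Theorems 1 and 3

**Lemma 4.** *If $\nu$ is a probability measure on $\mathbb R^k$ and $\Pi(\nu)<a\le1$, there are $k+1$ compact convex sets of mass greater than $1-a$ with empty intersection.*

*Proof.* Every point is missed by an open halfspace of mass greater than $1-a$, and hence by a compact convex set of mass greater than $1-a$. Apply Helly's theorem to these compact sets. ∎

**Lemma 5.** *Let $C_1,\dots,C_m\subset\mathbb R^d$ be nonempty compact convex sets with empty intersection, where $2\le m\le d+1$. There are affine functions $Z_1,\dots,Z_m$ such that $\sum_iZ_i=0$, $Z_i<0$ on $C_i$, and any $m-1$ of their gradients are linearly independent.*

*Proof.* Strictly separate $C_1\times\dots\times C_m$ from the diagonal of $(\mathbb R^d)^m$. This gives vectors $u_i$ with
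$$
\sum_i u_i=0,\qquad \sum_i\max_{C_i}\langle u_i,\cdot\rangle<0.
$$
The inequality is an open condition, so we may perturb the vectors, keeping their sum zero, to make $u_1,\dots,u_{m-1}$ independent. Choose $b_i>\max_{C_i}\langle u_i,\cdot\rangle$ with $\sum b_i=0$, and put $Z_i=\langle u_i,\cdot\rangle-b_i$. ∎

Call $u\ne0$ a *regular normal* of $K$ if it is an outer normal at a smooth boundary point, that is, a point with a unique supporting hyperplane.

**Lemma 6.** *Let $u$ be a regular normal of $K$, and let $C$ be a nonempty compact subset of $O=\{\langle u,\cdot\rangle<b\}$. For all large $t$, some translate $G$ of $tK$ satisfies $C\subset G\subset O$.*

*Proof.* Let $p$ be a smooth point with normal $u$. Choose $z$ with $\max_C\langle u,\cdot\rangle<\langle u,z\rangle<b$. As $t\to\infty$, the open sets $z+t(\operatorname{int}K-p)$ increase to the halfspace $\{x:\langle u,x-z\rangle<0\}$. By compactness they eventually contain $C$. Take $G=z+t(K-p)$. ∎

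The next lemma is part of Boltyanskii's description of the Helly dimension [Bol]. We include a proof.

**Lemma 7.** *There are regular normals $n_1,\dots,n_h$ of $K$ with sum zero, any $h-1$ of which are linearly independent.*

*Proof.* The body $K$ is the intersection of its supporting halfspaces at smooth points. Indeed, if $y\notin K$, the segments from $y$ to interior points cross $\partial K$ in a nonempty relatively open set. This set contains a smooth point, and the supporting halfspace there misses $y$. By compactness, finitely many of these halfspaces have an intersection that misses a sphere surrounding $K$. That intersection is therefore bounded.

By the definition of $h$, there are $h$ translates with empty intersection such that any $h-1$ of them meet. Consider all their supporting halfspaces at smooth points. By the previous paragraph and compactness, finitely many of these have empty intersection. Take a minimal such family $\{\langle n_j,\cdot\rangle\le b_j\}$, $1\le j\le m$. Each member contains one of the translates, so $m\ge h$.

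By Farkas' lemma, $(0,-1)$ is a nonnegative combination of the vectors $(n_j,b_j)$. By minimality and Carathéodory's theorem for cones, these vectors are independent and all the coefficients are positive. After rescaling, $\sum n_j=0$. The $n_j$ have rank at least $m-1$, so this is their only linear relation. Hence any $m-1$ of them are independent.

It remains to show $m\le h$. Choose $y_j$ with $\langle n_i,y_j\rangle=-1$ for all $i\ne j$. For large $t$, Lemma 6 gives translates $G_i$ of $tK$ with
$$
\{y_j:j\ne i\}\subset G_i\subset\{\langle n_i,\cdot\rangle<0\}.
$$
Any $m-1$ of them meet, but all $m$ do not. Thus $m\le h_T(tK)=h$. ∎

**Proof of Theorem 1.** *Lower bound.* Let $a=\Pi_{h-1}(\mu)$, and suppose every point has $K$-depth less than $a$. Then the translates of mass greater than $1-a$ have empty intersection. By compactness and the definition of $h$, so do $h$ of them, with repetitions allowed.

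Apply Lemma 5 to these translates. We get $\mu(Z_i\ge0)<a$ for all $i$. The functions $Z_i$ factor through the orthogonal projection $P$ onto the span of their gradients, which has dimension $h-1$. The halfspaces $\{Z_i\ge0\}$ cover this span. So (3) gives $\Pi(P\mu)<a$, a contradiction. The same argument applies to every $AK$.

*Upper bound.* We may assume $\Pi_{h-1}(\mu)<1$. Take $a\in(\Pi_{h-1}(\mu),1]$ and $P:\mathbb R^d\to\mathbb R^{h-1}$ with $\Pi(P\mu)<a$. Apply Lemma 4 to $P\mu$, take preimages, and intersect them with a large ball. This gives compact convex sets $C_1,\dots,C_h\subset\mathbb R^d$ with $\mu(C_i)>1-a$ and empty intersection.

Let $Z_i$ be given by Lemma 5, with gradients $u_i$, and let $n_i$ be given by Lemma 7. Choose $A\in GL_d$ with $A^{T}u_i=n_i$ for $i<h$. Both families sum to zero, so this also holds for $i=h$. Every $u_i$ is thus a regular normal of $AK$.

For large $t$, Lemma 6 gives translates $G_i$ of $tAK$ with $C_i\subset G_i\subset\{Z_i<0\}$. Every point is missed by some $G_i$. Hence $\alpha^*_{tAK}(\mu)<a$. ∎

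**Proof of Theorem 3, given Theorem 2.** Linear images preserve $s$-concavity, so Theorem 1 gives $\alpha_K^*(\mu)\ge\pi_{h-1}(s)$. Conversely, embed an $s$-concave measure $\nu$ on $\mathbb R^{h-1}$ into $\mathbb R^d$, and call the result $\mu$. All the measures $A^{-1}\mu$ are $s$-concave, and
$$
\inf_A\alpha_K^*(A^{-1}\mu)=\Pi_{h-1}(\mu)\le\Pi(\nu).
$$
The remaining claims follow from Theorem 2. ∎

Lower-dimensional measures are not needed for the sharpness of $(1-1/h)^{h-1}$. One can take $\mu$ uniform on the product of an $(h-1)$-simplex and a cube.

## 4. Proof of Theorem 2(a)

The idea is to form Ball's body at a Tukey median.

Since $\kappa_k$ decreases strictly, we may assume that $\mu$ is full-dimensional. Its density is then $f=V^{-(k+1)}$ with $V$ convex. Place a Tukey median at the origin. It has positive depth, so it is interior to the convex support, and $f>0$ near it.

Write $H_u=\{\langle u,\cdot\rangle\ge0\}$, and let $U$ be the set of unit vectors with $\mu(H_u)=\Pi(\mu)$. Halfspace masses vary continuously, so $U$ is nonempty and compact.

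We claim that $0\in\operatorname{conv}U$. This is the inverse ray basis theorem of Donoho–Gasko and Rousseeuw–Ruts (see [LN]), and here is the short argument. If the claim fails, choose $v$ with $\langle u,v\rangle<0$ on $U$. For small $\varepsilon>0$ we then have $\mu(H_u+\varepsilon v)>\Pi(\mu)$ for every unit vector $u$:

- If $\langle u,v\rangle<0$, the halfspace gains a slab of positive mass.
- The remaining directions form a compact set disjoint from $U$, so the inequality holds there by continuity.

The minimum over $u$ is attained, so $\operatorname{HD}(\varepsilon v;\mu)>\Pi(\mu)$, which is impossible.

By Carathéodory's theorem there are distinct $u_1,\dots,u_m\in U$, with $m\le k+1$, and $\lambda_i>0$ such that $\sum\lambda_iu_i=0$.

Let $B$ be the closure of
$$
\Big\{x:\ k\int_0^\infty f(rx)r^{k-1}\,dr\ge1\Big\}.
$$
It is convex by the Ball–Bobkov theorem with $p=k$. Polar coordinates give $|B\cap C|=\mu(C)$ for every Borel cone $C$. In particular $|B|=1$, so $B$ is a convex body. Let $c$ be its centroid.

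Some $i$ has $\langle u_i,c\rangle\ge0$, that is, $c\in H_{u_i}$. Grünbaum's inequality gives
$$
\Pi(\mu)=\mu(H_{u_i})=|B\cap H_{u_i}|\ge\kappa_k .
$$

Suppose now that $\Pi(\mu)=\kappa_k$. If some $\langle u_i,c\rangle$ were positive, the inequality would be strict. So all these numbers vanish, and Grünbaum's inequality is an equality for every $u_i$. Thus $B=\operatorname{conv}(F_i\cup\{a_i\})$, where $F_i$ is a facet on which $\langle u_i,\cdot\rangle$ is a negative constant.

An extreme point other than $a_1,\dots,a_m$ would lie in every $F_i$, contradicting $\sum\lambda_iu_i=0$. So $B$ has at most $m\le k+1$ extreme points. It is therefore a simplex, and the $u_i$ are its $k+1$ inner facet normals. They span $\mathbb R^k$, so $c=0$.

Conversely, suppose $\mu(y+C)=|\Delta\cap C|$ for all Borel cones $C$, and let $u_i$ be the inner facet normals of $\Delta$. The halfspaces $y+H_{u_i}$ cover the space and have mass $\kappa_k$. By (3), equality holds. This applies to the uniform measure on $\Delta$, which is $1/k$-concave. ∎

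## 5. Proof of Theorem 2(b)

Throughout this section, $k\ge2$ and $N=k+1$.

### The upper inequality

The classes are nested, so it suffices to treat $s=-1/\gamma$ with $\gamma<1$ close to $1$. Let $X$ have the Pareto density proportional to $(1+\sum x_j)^{-(k+\gamma)}$ on the positive orthant. Its law $\mu_\gamma$ is $(-1/\gamma)$-concave. The vector
$$
(D_0,\dots,D_k)=\frac{(1,X_1,\dots,X_k)}{1+\sum X_j}
$$
has the Dirichlet law with parameters $(\gamma,1,\dots,1)$.

For small $|\eta|$, set $y_0=1/N-k\eta$ and $y_j=1/N+\eta$ for $j\ge1$. With $x_0:=1$, the affine functions $x_j-y_j(1+x_1+\dots+x_k)$, $0\le j\le k$, sum to zero. Hence (3) gives $\Pi(\mu_\gamma)\le\max(p_0,p)$, where
$$
p_0=\mathbb P(D_0\ge1/N-k\eta),\qquad p=\mathbb P(D_1\ge1/N+\eta)=(k/N-\eta)^{k-1+\gamma}.
$$

At $(\gamma,\eta)=(1,0)$ we have $p_0=p=\kappa_k$ and $\partial_\eta p_0=-k\,\partial_\eta p\ne0$. The implicit function theorem gives a smooth function $\eta(\gamma)$ with $\eta(1)=0$ along which $p_0=p$. Since $\partial_\eta(p_0+kp)=0$ at $(1,0)$, the derivative of the common value at $\gamma=1$ is $N^{-1}\partial_\gamma(p_0+kp)$. It suffices to show that this is positive.

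The variable $D_0$ has the law $\mathrm{Beta}(\gamma,k)$, so $\partial_\gamma p_0=\operatorname{Cov}(\log D_0,\mathbf 1_{\{D_0\ge1/N\}})$. At $\gamma=1$ we have $\mathbb E\log D_0=-\sigma_k$, where $\sigma_k=\sum_{j=1}^k1/j$. Also, conditionally on $D_0\ge1/N$, the variable $D_0$ is distributed as $(1+kD')/N$ with $D'\sim\mathrm{Beta}(1,k)$. Therefore
$$
\frac{\partial_\gamma(p_0+kp)}{\kappa_k}
=\sigma_k-\log N-k\log\Big(1+\frac1k\Big)+\int_0^k\frac{(1-w/k)^k}{1+w}\,dw. \tag{4}
$$
The integral increases with $k$, and equals $\frac94\log3-2$ for $k=2$. The trapezoid bound $\log(1+1/j)\le\frac12\big(\frac1j+\frac1{j+1}\big)$, used at $j=k$ and summed over $2\le j\le k$, gives
$$
k\log\Big(1+\frac1k\Big)\le1-\frac1{2N},\qquad \log N\le\log2+\sigma_k+\frac1{2N}-\frac54 .
$$
So (4) is at least $\frac94\log3-\log2-\frac74>0.02$. Hence $\Pi(\mu_\gamma)<\kappa_k$ for all $\gamma<1$ close to $1$. ∎

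### The lower inequality

Put
$$
\eta=\frac1{48N},\qquad \varepsilon=\eta^{2-s},\qquad \delta=\frac{\varepsilon^2}{12N^2}.
$$
Suppose an $s$-concave $\mu$ has $\Pi(\mu)<1/N+\delta$. Since $1/N+\delta<1/k$, Rado's theorem shows that $\mu$ is full-dimensional. Lemmas 4 and 5 give nonconstant affine functions $Z_1,\dots,Z_N$ with sum zero and $\mu(Z_j\ge0)<1/N+\delta$. By the union bound, each set
$$
Q_i=\{Z_j<0\text{ for all }j\ne i\}\subset\{Z_i>0\}
$$
has mass at least $1/N-N\delta\ge1/(2N)$.

Let $\Phi$ be the distribution function of $Z_j$. The interval $J_j=\{\eta\le\Phi\le1-\eta\}$ contains $0$. Let $\ell_j$ be its length. The functions $\Phi^s$ and $(1-\Phi)^s$ are convex. So $\Phi'\Phi^{s-1}$ is nonincreasing and $\Phi'(1-\Phi)^{s-1}$ is nondecreasing. Hence $\Phi'$ varies on $J_j$ by a factor of at most $\eta^{s-1}$, and $\Phi'\le\eta^{s-1}/\ell_j$ there.

It follows that the event
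$$
E=\{\varepsilon\ell_j\le|Z_j|\le\ell_j\ \text{ for }j=1,2,3\}
$$
fails with probability at most $3(2\eta+2\varepsilon\eta^{s-1})=1/(4N)$. So $\mu(Q_i\cap E)\ge1/(4N)$ for every $i$.

Rescale all the $Z_j$ by a common factor so that $\max_{j\le3}\ell_j=1$. On the nonempty set $Q_3\cap E$ we have $Z_3\ge|Z_j|$ for all $j$, which gives $\ell_3\ge\varepsilon$. Hence, on $(Q_1\cup Q_2)\cap E$,
$$
Z_1+Z_2\ge|Z_3|\ge\varepsilon^2 .
$$
The difference $Z_1-Z_2$ lies in $(0,2]$ on $Q_1\cap E$ and in $[-2,0)$ on $Q_2\cap E$. Divide each of these ranges into at most $3/\varepsilon^2$ intervals of length at most $\varepsilon^2$. For $i=1,2$ we obtain a set $A_i\subset Q_i\cap E$ of mass at least $\varepsilon^2/(12N)$ on which $Z_1-Z_2$ lies in one such interval.

Choose $\lambda\in(0,1)$ so that the corresponding convex combination of the two interval midpoints is $0$. On $(1-\lambda)A_1+\lambda A_2$ we have $|Z_1-Z_2|\le\varepsilon^2/2$ and $Z_1+Z_2\ge\varepsilon^2$, so both $Z_1$ and $Z_2$ are positive. By $s$-concavity and inner regularity,
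$$
\mu(Z_1>0,\ Z_2>0)\ge\frac{\varepsilon^2}{12N}=N\delta.
$$
The halfspaces $\{Z_j\ge0\}$ cover the space, so their masses sum to at least $1+N\delta$. This contradicts their choice. Thus $\pi_k(s)\ge1/N+\delta$. ∎

## 6. The lower bound in Theorem 2(c)

Let $\gamma=1/|s|\le1$. We may assume that $\mu$ is full-dimensional, with density $V^{-(k+\gamma)}$. We write $\mu$ as a mixture of log-concave measures and find a point that is deep for many of them.

**Step 1: the mixture.** For a Borel set $A$ and $t>0$, put
$$
g_A(t)=t^k\int_Ae^{-tV(x)}\,dx=\int\mathbf 1_A(z/t)\,e^{-tV(z/t)}\,dz,\qquad g=g_{\mathbb R^k}.
$$
These integrals are finite, because $e^{-tV}\le C_tV^{-(k+\gamma)}$. The function $tV(z/t)$ is jointly convex. By Prékopa's theorem, $g_A$ is therefore log-concave whenever $A$ is convex. The Gamma integral gives
$$
\mu(A)=\int_0^\infty\mu_t(A)\,\nu(dt),\qquad \mu_t(A)=\frac{g_A(t)}{g(t)},\qquad \nu(dt)=\frac{t^{\gamma-1}g(t)\,dt}{\Gamma(k+\gamma)}. \tag{5}
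$$
Here $\nu$ is a probability measure, and each $\mu_t$ is a log-concave probability measure.

**Step 2: an interval on which $g$ is almost constant.** The function $g$ is positive and log-concave, and $\nu$ is finite. So $g$ extends continuously to $0$ and tends to $0$ at infinity. Let $G$ be its maximum. For $u\ge1$, put
$$
I_u=\{t>0:g(t)>Ge^{-u}\}=(a_u,b_u),\qquad M(u)=\int_{I_u}t^{\gamma-1}\,dt.
$$
The homothety of ratio $1/u$ about a maximum point maps $I_u$ into $I_1$, so $|I_u|\le u|I_1|$. Since $\gamma\le1$,
$$
b_u^{\gamma-1}|I_u|\le M(u)=\frac{b_u^\gamma-a_u^\gamma}{\gamma}\le\frac{b_u^{\gamma-1}|I_u|}{\gamma}.
$$
Together with $b_u\ge b_1$, this gives $M(u)\le uM(1)/\gamma$.

Let $n=\lceil2\log(1/\gamma)\rceil+6$, so that $n\le7S$. Then
$$
\nu(I_n^c)\le\sum_{j\ge n}\frac{Ge^{-j}M(j+1)}{Ge^{-1}M(1)}
\le\frac1\gamma\sum_{j\ge n}(j+1)e^{1-j}\le\frac{9e^{-n/2}}\gamma<\frac12 .
$$
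Since $g$ is unimodal, $I_n$ splits into at most $8n$ intervals on each of which $\log g$ varies by at most $1/4$. One of them, $J$, has $\nu(J)\ge1/(16n)$.

**Step 3: the deep point.** Let $m$ divide $J$ into two parts of equal $\nu$-mass. By Theorem 2(a), there is $y$ with $\operatorname{HD}(y;\mu_m)\ge1/e$.

Let $H\ni y$ be a closed halfspace. Its complement is convex, so $g_{H^c}$ is log-concave. It cannot exceed $g_{H^c}(m)$ at points on both sides of $m$. Hence, throughout one of the two parts of $J$,
$$
\mu_t(H^c)\le\frac{g_{H^c}(m)}{g(t)}\le\Big(1-\frac1e\Big)e^{1/4}<\frac56 .
$$
By (5),
$$
\mu(H)\ge\frac16\cdot\frac{\nu(J)}2\ge\frac1{192\,n}\ge\frac1{1400\,S}.\qquad∎
$$

## 7. The upper bound in Theorem 2(c)

We prove that, for all integers $N\ge2$ and all $L\ge4$ and $0<\gamma\le1$,
$$
\pi_{N-1}(-1/\gamma)\le\frac1N+e^{-L}+\gamma\exp\big(168\,NL\log(eN)\big). \tag{6}
$$

**Step 1: an increasing chain of log-concave functions.** Let $\Lambda=20\log(eN)$. For $1\le i,j\le N$, put $\lambda_{ii}=-1$ and $\lambda_{ij}=\Lambda|i-j|$ for $j\ne i$. On $\mathbb R^N$ define
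$$
U_i(z)=\sum_{j}|\lambda_{ij}z_j+L|,\qquad Q=\Big\{z:\ \sum_jz_j\ge0,\ \sum_j|z_j|\le2L\Big\}.
$$
Under the density proportional to $e^{-U_i}$, the variables $\xi_j=\lambda_{ij}z_j+L$ are independent with density $\frac12e^{-|\xi|}$. Therefore:

- $\mathbb P(z_j\ge0)=\frac12e^{-L}$ for $j\ne i$;
- $\mathbb P(|z_i-L|>L/2)=e^{-L/2}<\frac14$;
- $\mathbb E\sum_{j\ne i}|z_j|\le2(L+1)\log(eN)/\Lambda\le L/8$, so this sum exceeds $L/2$ with probability at most $\frac14$.

The last two statements give $\mathbb P(Q)\ge\frac12$.

Put $v=2L(\Lambda+1)$ and $R=2Nv$. Define $f_i=e^{iv-U_i}\mathbf 1_Q$ and $m_i=\int f_i$. Each $f_i$ is log-concave, and
$$
\frac1{m_i}\int_{\{z_j\ge0\}}f_i\le e^{-L}\qquad(j\ne i). \tag{7}
$$
Since $|\lambda_{i+1,j}-\lambda_{ij}|\le\Lambda+1$, we have $|U_{i+1}-U_i|\le v$ on $Q$. Hence
$$
f_1\le f_2\le\dots\le f_N\le e^Rf_1. \tag{8}
$$

**Step 2: a $(-1/\gamma)$-concave measure.** Let $w=(\sum_i1/m_i)^{-1}$, so that $Nw\ge m_1$. Define $0=t_0<t_1<\dots<t_N=1$ by $t_i^\gamma-t_{i-1}^\gamma=w/m_i$. The function
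$$
F(z,t)=\mathbf 1_{[0,1]}(t)\,\min_i f_i(z)e^{t/t_i}
$$
is log-concave and positive at the origin. Let $(Z,T)$ have density proportional to $F(z,t)\,\gamma t^{\gamma-1}$. Then $X=Z/T$ has density proportional to
$$
\int_0^\infty F(tx,t)\,t^{N+\gamma-1}\,dt .
$$
By the Ball–Bobkov theorem with $p=N+\gamma$, evaluated at $(x,1)$, this equals $V(x)^{-(N+\gamma)}$ for a convex $V$. So the law of $X$ is $(-1/\gamma)$-concave.

**Step 3: comparison with an equal mixture.** Let $F_0(z,t)=f_i(z)$ for $t\in(t_{i-1},t_i]$. The density $F_0\,\gamma t^{\gamma-1}$ has total mass $Nw$. Its normalised $z$-marginal is $\frac1N\sum_if_i/m_i$. By (7), this marginal gives $\{z_j\ge0\}$ mass at most $1/N+e^{-L}$.

For $t\in(t_{i-1},t_i]$ we have $F\le(1+2t/t_i)f_i$. If also $t\ge Rt_{i-1}$, then (8) gives $F\ge f_i$. So on this interval
$$
|F-F_0|\le f_i\,\big(2t/t_i+\mathbf 1_{\{t<Rt_{i-1}\}}\big).
$$
Using $t^{\gamma-1}\le1/t$, we obtain
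$$
\frac1{Nw}\iint|F-F_0|\,\gamma t^{\gamma-1}\,dz\,dt\le\frac{\gamma(2+\log R)\,Nm_N}{m_1}\le\gamma e^{2R}.
$$
The last step uses $m_N\le e^Rm_1$ and $N\le R$. Thus the two normalised laws differ by at most $\gamma e^{2R}$ on any event, and
$$
\mathbb P(X_j\ge0)=\mathbb P(Z_j\ge0)\le\frac1N+e^{-L}+\gamma e^{2R}.
$$

Let $\bar X=\frac1N\sum_jX_j$, which is nonnegative because $Z\in Q$. The vector $Y=(X_j-\bar X)_j$ has a $(-1/\gamma)$-concave law on the $(N-1)$-dimensional space $\{\sum y_j=0\}$. The halfspaces $\{y_j\ge0\}$ cover this space, and $Y_j\ge0$ implies $X_j\ge0$. Since $2R\le168\,NL\log(eN)$, inequality (6) follows from (3).

**Step 4: choice of parameters.** For bounded $S$ the claim is trivial once $C_0$ is large. For large $S$, take
$$
\gamma=e^{1-S},\qquad L=\log S,\qquad N=\min\Big\{k+1,\ \Big\lfloor\frac{S}{336\log^2S}\Big\rfloor\Big\}.
$$
Then $168\,NL\log(eN)\le S/2$. Embedding $\mathbb R^{N-1}$ in $\mathbb R^k$ and applying (6) gives
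$$
\pi_k(s)\le\frac1N+\frac1S+e^{1-S/2}\le\frac1{k+1}+C_0\frac{\log^2(1+S)}S .
$$
Letting $s\to-\infty$ and using Rado's theorem gives $\pi_k(-\infty)=1/(k+1)$. ∎
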